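\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{DK Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hX}{\widehat{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tot}{Tot}

\title{Semiorthogonal Decompositions for $K$-inequivalences from $GL_2$-quotients}
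\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leung and Xie proved that the flip replacing $Gr(2,N)$ by $\PP^{N-1}$ induces an embedding of derived categories. This flip is a variation of GIT quotient for a representation of $GL_2$. We treat every representation of $GL_2$ that has no Weyl-invariant weight and no two weights in opposite directions. We show that the derived category of the $K$-larger quotient decomposes into that of the other quotient and an exceptional collection. For the Grassmannian flip the collection has length $N(N-3)/2$.
\end{abstract}

\maketitle

\section{Introduction}

The canonical divisor is expected to govern how the bounded derived category $D(X)$ changes under birational maps. Following \cite{LX}, call $X_2\dashrightarrow X_1$ a \emph{$K$-inequivalence} if, on a common resolution, $K_{X_2}$ exceeds $K_{X_1}$ by an effective divisor, and a \emph{$K$-equivalence} if the two agree.

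\begin{conjecture}[Bondal--Orlov \cite{BO}, Kawamata \cite{K1}]
A $K$-inequivalence $X_2\dashrightarrow X_1$ yields a fully faithful functor $D(X_1)\to D(X_2)$, and a $K$-equivalence yields an equivalence.
\end{conjecture}

The first assertion fails for arbitrary $K$-inequivalences \cite{ZZ}, so attention turns to flips. For toric flips \cite{K2}, and for GIT wall-crossings controlled by a one-parameter subgroup \cite{BFK,HL}, one knows both the embedding and its orthogonal complement. For nonabelian groups, the equivalences of \cite{HLS}, which build on \cite{SV}, require a quasi-symmetric representation. Outside these classes, Leung and Xie \cite{LX} considered the flip
\begin{equation}\label{LXflip}
X_2=\PP_{Gr(2,N)}(U(-1)\oplus\cO)\dashrightarrow X_1=\PP_{\PP^{N-1}}(Q(-2)\oplus\cO),\qquad N\ge 3,
\end{equation}
where $U$ and $Q$ are the tautological sub- and quotient bundles; for $N=3$ it is a flop. They proved that $D(X_1)$ embeds into $D(X_2)$. Their argument does not describe the complement. A relative version is given in \cite{Ra}, a symplectic analogue in \cite{LX2}, and windows for a flop of $GL_3$-quotients in \cite{DHKR}.

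We place \eqref{LXflip} in a much larger family and determine the shape of the complement for the whole family. Let $G$ be $GL_2$ or $SL_2\times\CC^*$. Write a weight of $G$ as $(x,y)\in\ZZ^2$, where $x$ is its weight for $SL_2$ and $y$ its weight for the central $\CC^*$. Let $W\neq0$ be a representation whose coordinate functions $z_i$ have weights $\beta_i$. Assume that
\begin{equation}\label{star}
x(\beta_i)\ne0\text{ for all }i,\quad\text{and no }\beta_i\text{ is a negative multiple of a }\beta_j.
\end{equation}
Let $X_+$ (resp.\ $X_-$) be the open substack of $[W/G]$ on which some $SL_2$-invariant function of positive (resp.\ negative) weight is nonzero. These are the two GIT quotients. By \eqref{star} they are smooth Deligne--Mumford stacks, and they agree away from the null cone. Write
\[
\textstyle\sum_i\beta_i=(0,k).
\]
Reversing the sign of $y$ if necessary, we assume $k\geq0$. If $k>0$, then $-K_{X_+}$ and $K_{X_-}$ are ample over $W/\!\!/G$. If $k=0$, both are trivial.

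\begin{theorem}\label{thm}
Assume \eqref{star}. Suppose that $X_+\neq\emptyset$, and that $X_-\ne\emptyset$ if $k=0$. Then there are a fully faithful functor $\Phi\colon D(X_-)\to D(X_+)$, commuting with restriction to $X_+\cap X_-$, and a semiorthogonal decomposition
\[
D(X_+)=\langle E_1,\dots,E_r,\ \Phi D(X_-)\rangle,
\]
where the $E_j$ are exceptional objects supported on $X_+\setminus X_-$. If $k=0$, then $r=0$.
\end{theorem}

\begin{corollary}\label{cor}
For the map \eqref{LXflip} there are exceptional objects $E_j$, supported on the flipping locus $Gr(2,N)$, such that
\[
D(X_2)=\langle E_1,\dots,E_{N(N-3)/2},\ D(X_1)\rangle.
\]
\end{corollary}

\begin{remark}\
\begin{enumerate}
\item The normal bundle $U(-1)$ of $Gr(2,N)$ may be replaced by any $\bigoplus_jS^{a_j}U(-d_j)$ with $a_j$ odd and $d_j\ge1$. The sign of $2N-\sum_j(a_j+1)(a_j+2d_j)$ decides which side is larger. The other side is in general an orbifold.
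\item Let $w_1,\dots,w_N$ be integers with $w_i+w_j\ne0$ for all $i,j$. Let $\CC^*$ act on the affine cone over $Gr(2,N)$ with Pl\"ucker weights $w_i+w_j$. The theorem applies to the two quotients of the cone, however the sizes of the positive and negative $w_i$ interlace.
\item If $X_-=\emptyset$, we obtain a full exceptional collection on $X_+$. When all $y(\beta_i)$ are positive, Halpern-Leistner and Kemboi \cite{HLK} prove more: there is a strong one consisting of vector bundles.
\item A representation satisfying \eqref{star} is never quasi-symmetric. See \cite{EHKR} for the physical approach to nonabelian windows.
\item We do not treat groups of higher semisimple rank or representations with opposite weights. We also do not compare $\Phi$ with the functor of \cite{LX}.
\end{enumerate}
\end{remark}

\subsection*{Conventions}
We work over $\CC$, and all functors and restrictions are derived. Let $T\subset G$ be the maximal torus, $\sigma(x,y)=(-x,y)$ the Weyl reflection, and $\rho=(1,0)$. Let $B\supset T$ be the Borel subgroup with root $-2\rho$, and $\Ind$ the induction from $B$ to $G$. In a semiorthogonal decomposition there are no morphisms from right to left.

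\subsection*{Strategy of Proof}
We realize $D(X_-)$ and $D(X_+)$ as nested subcategories, or windows, of $D([W/G])$. After adding one coordinate the weights sum to zero, so they are the edges of a polygon $\Pi$. (This is the Chow polygon of \cite{DS}. Polygons are used to build exceptional collections in \cite{BH,HLK}.) We impose one weight condition for each edge of the convex hull of $\Pi\cup-\Pi$. Some of these are Halpern-Leistner's conditions for $X_+$, some are his conditions for $X_-$, and the others are imposed at the origin.

A maximum principle shows that the conditions can be tightened one at a time, by mutations through objects made from Koszul complexes. This makes the window admissible. A variant of the indecomposability argument of \cite{BKR} then shows that it is large enough for both quotients. Removing the extra coordinate produces two windows, and we pass from one to the other by exceptional objects.

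Section \ref{s2} defines the window and proves the vanishing results. Section \ref{s3} carries out the mutations. Theorem \ref{thm} is proved in Section \ref{s4} and Corollary \ref{cor} in Section \ref{s5}. The general tools are collected in the Appendix.

\section{Windows and Vanishing of Cohomology}\label{s2}

\subsection{Adding a coordinate}
If $k=0$, put $\hW=W$. If $k>0$, put $\hW=W\oplus\CC$, with a new coordinate $p$ of weight $(0,-k)$. From now on the $z_i$ include $p$, so $\sum\beta_i=0$. No two weights point in opposite directions. In particular $y(\beta_i)\ne0$ for all $i$.

A \emph{direction} is a nonzero linear form $\lambda=(\lambda_x,\lambda_y)$ on $\RR^2$, up to positive scaling. If $\lambda_y\neq0$ we normalize $\lambda_y=\pm1$, and call $\lambda$ \emph{upper} or \emph{lower} accordingly. A \emph{wall} is a direction that vanishes on some $\beta_i$. Put
\[
A_\lambda=\{z_i=0\text{ whenever }\lambda(\beta_i)>0\}\subset\hW,\qquad
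h(\lambda)=\tfrac12\sum_{\lambda(\beta_i)>0}\lambda(\beta_i)=h(-\lambda),
\]
and $A_J=\bigcup_{\lambda\in J}A_\lambda$ for a set $J$ of directions. If $\lambda_x\le0$, then $A_\lambda$ is $B$-stable. Let $\hW^\lambda$ be the fixed subspace. Put $Z_\lambda=\hW^\lambda\setminus\{0\}$ if $\lambda$ is a wall, and $Z_\lambda=\{0\}$ otherwise. Let $A^\circ_\lambda$ be the preimage of $Z_\lambda$ under the projection $A_\lambda\to\hW^\lambda$.

By the Hilbert--Mumford criterion, the two GIT quotients of $\hW$ are
\[
\hX_\pm=[(\hW\setminus S_\pm)/G],\qquad S_\pm=G\cdot A_{\{\pm\lambda_y>0\}}.
\]
Both are nonempty. Every $A_\lambda$ equals $A_{\lambda'}$ for some nearby $\lambda'$ that is not a wall. Hence $S_+\cup S_-$ is the null cone of $G$, and all other points are stable. The intersection $S_+\cap S_-$ is the null cone of $SL_2$. For $k>0$, the stack $\hX_+$ is a line bundle over $X_+$. Also $S_-\subset\{p=0\}$, and $X_-$ is the divisor $p=0$ in the Artin stack $\hX_-$.

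\subsection{The polygon}
For a ray $\ell$ containing weights, let $\beta_\ell$ be the sum of those weights. The $\beta_\ell$ are the counterclockwise edge vectors of a convex polygon $\Pi$. Let $\lambda_\ell$ be the outer normal of the edge $\beta_\ell$. The walls are the directions $\pm\lambda_\ell$, and these are all distinct. Writing $h_P$ for the support function of a polygon $P$, we have $2h=h_\Pi+h_{-\Pi}$.

Put $n=2h(1,0)\in\ZZ$. Translate $\Pi$ so that it is symmetric about the $x$-axis and lies between the lines $x=\pm n/2+e$. Then $\sigma\Pi=-\Pi$. Put
\[
\Omega=\operatorname{conv}(\Pi\cup-\Pi),\qquad \psi=h_\Pi-h_{-\Pi}.
\]
Fix an irrational number $c$. Choose a rational $e\in(0,1/2)$ such that $\psi$ vanishes at no wall; this excludes finitely many values. We also take $e$ so small that the following holds.
\begin{itemize}
\item If $k>0$, then $e<k/(8s)$, where $s$ is the maximum of $|\lambda_x|$ over the upper and lower walls.
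\item If $k=0$, then $(0,c)+\Omega$ contains no integral point with $|x|\ge n/2$.
\end{itemize}
The second requirement can be met because, for $e=0$, the only points in question are $(\pm n/2,c)$. When $k>0$, the choice of $e$ is independent of $c$.

We shall use four properties of this picture.

\smallskip
(P1) The zeros of $\psi$ are finite in number and rational, and they include $(0,\pm1)$. They cut the circle of directions into closed \emph{arcs}. Call a zero a \emph{source} if $\psi$ passes there from positive to negative in the counterclockwise sense, and a \emph{sink} otherwise. Each arc joins a source to a sink. The map $\lambda\mapsto-\lambda$ exchanges sources with sinks, and $\sigma$ preserves each kind.

\smallskip
(P2) A \emph{test} is an outer normal of an edge of $\Omega$. The tests are the zeros, where $h_\Omega=h$, and the walls $\pm\lambda_\ell$ with $\psi(\lambda_\ell)>0$, where $h_\Omega>h$. Every test is upper or lower.

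\smallskip
(P3) Move $\lambda$ along an arc, away from its source. If the motion is clockwise, then $\psi>0$, and $\lambda(\beta_\ell)$ ceases to be positive at $\lambda_\ell$. If it is counterclockwise, then $\psi<0$, and this happens at $-\lambda_\ell$. In both cases it happens exactly at the walls that are tests. Now let $J$ be a subinterval of an arc, whose end $\mu$ nearer to the source is not a wall. Then $A_J$ is the disjoint union of $A_\mu$ and the $A_\lambda^\circ$, for the walls $\lambda\in J$ that are tests. Each piece is closed in the complement of its predecessors.

\smallskip
(P4) Let $k>0$. The segments from the vertex $(n/2+e,0)$ of $\Pi$ to the vertices $(n/2-e,\pm k/2)$ of $-\Pi$ are edges of $\Omega$. Their normals are $\nu_\pm=(k/(4e),\pm1)$. We call the four zeros $\nu_\pm,\sigma\nu_\pm$ \emph{lateral}; compare the barrel shape in \cite{HLK}. The upper ones are sources and the lower ones are sinks. All other tests have $|\lambda_x|\le s$.

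\subsection{The window}
Let $E$ be a $T$-equivariant perfect complex. Let $g_E(\lambda)$ be the largest $\lambda$-weight of the fibre $E|_0$, and $m_E(\lambda)$ the largest $\lambda$-weight of $E|_{Z_\lambda}$. The zero complex has largest weight $-\infty$. For $B$-equivariant $E$ and $G$-equivariant $F$, put
\[
d_E(\lambda)=m_E(\lambda)+\lambda_x-h(\lambda),\qquad
\delta_F(\lambda)=m_F(\lambda)+|\lambda_x|-h(\lambda).
\]
We have $\delta_F(\sigma\lambda)=\delta_F(\lambda)$ and $\delta_{F^\vee}(\lambda)=\delta_F(-\lambda)$. At each test, the finite values of $d$ and $\delta$ lie in a discrete set of rational numbers. Our window is the thick subcategory
\[
\cW_c=\{F\in D([\hW/G]):\ \delta_F(\lambda)\le c\lambda_y\text{ for every test }\lambda\}.
\]
As $c$ is irrational, these inequalities are automatically strict.

\begin{lemma}[Maximum principle]\label{max}
We always have $m_E\le g_E$. Let $P=\pm\Pi$, let $v\in\RR^2$, and let $J$ be a closed interval of angle at most $\pi$. Suppose that $m_E(\lambda)<h_P(\lambda)+\lambda(v)$ at each outer normal of an edge of $P$ interior to $J$. Then
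\[
\varphi(\lambda)=g_E(\lambda)-h_P(\lambda)-\lambda(v)
\]
is convex near each interior direction at which $\varphi\ge0$. If moreover $\varphi\le0$ at both ends of $J$, then:
\begin{enumerate}
\item $\varphi\le0$ on $J$, provided that the angle is less than $\pi$;
\item $\varphi<0$ in the interior of $J$, provided that $\varphi<0$ at one end.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=\pm\lambda_\ell$. The coordinate ring of $\hW^\lambda$ is positively graded along $\ell$, and $E|_{\hW^\lambda}$ splits according to $\lambda$-weights. A summand that vanishes at the origin is zero, so $m_E\le g_E$.

Suppose that $m_E(\lambda)<g_E(\lambda)$. Then the top summand is nonzero and has cohomology of finite length. By the Koszul complex, its fibre at $0$ contains the lowest weight of that cohomology, and also the highest weight plus $\beta_\ell$. So the $\lambda$-face of the convex hull of the weights of $E|_0$ is at least as long as $\beta_\ell$. Thus $g_E-h_P$ is convex near $\lambda$. Away from the edge normals of $P$, the function $h_P$ is linear. This proves the convexity.

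For (1), parametrize $J$ by a line segment. The set where $\varphi$ attains a nonnegative maximum is open and closed in the interior of the segment, which rules out a positive maximum. For (2), first shorten $J$ slightly at the end where $\varphi<0$, and argue in the same way.
\end{proof}

The function $|\lambda_x|$ is linear on each arc. So Lemma \ref{max} has the following consequence for a $G$-equivariant $F$ and an arc $J$:
\begin{equation}\label{hull}
\delta_F(\lambda)\le\lambda(v)\text{ for all tests in }J
\ \Longrightarrow\
g_F(\lambda)+|\lambda_x|\le h_\Omega(\lambda)+\lambda(v)\text{ on }J.
\end{equation}
If $J$ is a half circle, the hypothesis must be strict at one end. In particular, if $F\in\cW_c$, then $\chi\pm\rho\in(0,c)+\Omega$ for every weight $\chi$ of $F|_0$.

Call the irreducible representation with highest weight $(x,y)$ \emph{$c$-small} if either
\begin{itemize}
\item $x+1<n/2$, or
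\item $x+1=n/2$ and, when $k>0$, also $y\in(c-k/4,c+k/4)+k\ZZ$.
\end{itemize}
For $F\in\cW_c$, every constituent of $F|_0$ is $c$-small. If $k>0$, this follows from the lateral inequalities alone. If $k=0$, we even have $x+1<n/2$, by the choice of $e$.

\begin{proposition}\label{van}
Let $E,F\in D([\hW/G])$. Suppose that $\delta_E(\lambda)+\delta_F(-\lambda)<0$ for all upper tests (resp.\ all non-lateral lower tests). If $k=0$, suppose this also for $\lambda=(-1,0)$. Then $R\Gamma_{S}(F^\vee\otimes E)^G=0$ for $S=S_+$ (resp.\ $S=S_-$). Hence $\RHom(F,E)$ is unchanged by restriction to $\hX_+$ (resp.\ $\hX_-$).
\end{proposition}

\begin{proof}
Put $K=F^\vee\otimes E$. Call a locally closed set $Y$ \emph{negligible} if $R\Gamma_Y(K)$ contains none of the $T$-weights $0,\pm2\rho$. At each $\lambda$ in the hypothesis we have $m_K(\lambda)+2|\lambda_x|<2h(\lambda)$. So $A^\circ_\lambda$ is negligible by Lemma \ref{weights}.

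Let $J$ be the quarter circle from $(0,1)$ (resp.\ $(0,-1)$) to $(-1,0)$, with the last point omitted. Then $S=G\cdot A_J$. For a fixed point $z$, the $\lambda$ with $z\in A_\lambda$ form a convex cone. Hence $A_J\cap\sigma A_J=A_{(0,\pm1)}$, which is $G$-stable and negligible. By Lemma \ref{deRham}, it suffices to show that $A_J$ is negligible.

Cut $J$ at the zeros. If $k>0$, then $A_\lambda$ is constant from the lateral zero onwards, so we may end $J$ at that zero. If $k=0$, we may add the point $(-1,0)$ without changing $A_J$. For each piece $J'$, the set $A_{J'}$ is negligible by (P3). Lower lateral zeros are not needed here, since they are sinks. If two pieces $J',J''$ meet at $\mu$, convexity gives $A_{J'}\cap A_{J''}=A_\mu$, which is negligible. The same holds for unions of consecutive pieces. Mayer--Vietoris completes the proof.
\end{proof}

\section{Mutations on the Derived Category of $[\hW/G]$}\label{s3}

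\subsection{The objects used for mutation}
Fix a test $\tau$ with $\tau_x\ge0$ and a point $v\in\RR^2$. If $d_F(\tau)\le\tau(v)$, let $\gr F$ be the summand of $F|_{Z_\tau}$ of $\tau$-weight $h(\tau)+\tau(v)-\tau_x$. It vanishes exactly when $d_F(\tau)<\tau(v)$. We regard it as equivariant for the centralizer of $\tau$ in $B$ or in $G$, according to the equivariance of $F$.

Let $\chi$ be a character of $T$ with $\tau(\chi+\rho-v)=h(\tau)$. We consider two cases.
\begin{enumerate}
\item[(a)] $\tau$ is a sink, and $\chi+\rho-v$ is interior to the edge of $\Omega$ with normal $\tau$. Put $I=\{\tau\}$.
\item[(b)] $\tau$ is a wall. Let $I$ be the part of the arc of $\tau$ from its sink to $\tau$.
\end{enumerate}

\begin{lemma}\label{Bobj}
In both cases there is a $B$-equivariant perfect complex $E$, supported on $A_{-I}$, with $\gr E=\cO\otimes\chi$ and the following properties.
\begin{enumerate}
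\item $d_E(\lambda)\le\lambda(v)$ for all tests, strictly unless $\lambda=\tau$ or $\lambda\in-I$.
\item Suppose that $d_F(\lambda)\le\lambda(v)$ for all tests $\lambda\in I$, strictly for $\lambda\ne\tau$. Then $\gr$ induces an isomorphism $\RHom_B(F,E)\cong\RHom(\gr F,\gr E)$.
\end{enumerate}
In case (a) one can take $E=\cO_{A_{-\tau}}\otimes\chi$.
\end{lemma}

\begin{proof}
Let $\mu$ be the source in $-I$. Let $H$ be the open half circle running clockwise from $\mu$ to $-\mu$. Then $\lambda_\ell\in H$ if and only if $\mu(\beta_\ell)>0$. Define an even function $q$ by $q=h_\Pi$ on $\overline H$ and $q=h_{-\Pi}$ on $-\overline H$. It agrees with $h_\Omega$ near $\pm\mu$. We construct $E$ so that (1) holds on $\pm I$ and
\begin{equation}\label{std}
g_E(\lambda)+\lambda_x-\lambda(v)-q(\lambda)<0\qquad\text{for }\lambda\ne\pm\mu.
\end{equation}

In case (a), take $E=\cO_{A_\mu}\otimes\chi$. The Koszul complex gives
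\[
g_E(\lambda)=\lambda(\chi)+\sum_{\mu(\beta_i)>0}\max(0,\lambda(\beta_i)).
\]
So the left side of \eqref{std} is linear on $H$ and on $-H$. It vanishes at $\tau$. It is negative near $\tau$, because $\chi+\rho-v$ is interior to the edge. This proves \eqref{std}, and (1) at $\pm\tau$.

In case (b), stratify $A_{-I}$ as in (P3). The last stratum is $A^\circ_{-\tau}$. On the complement of the earlier strata, take $\cO_{A^\circ_{-\tau}}\otimes\chi$. By the Koszul complex it has $d(\lambda)=\lambda(v)$ for $\lambda=\pm\tau$. Extend it over the earlier strata by Theorem \ref{HLthm}, in such a way that
\[
d_E(-\lambda)<-\lambda(v),\qquad d_E(\lambda)\le\lambda(v)
\]
for each test $\lambda\in-I$ other than $-\tau$. These two inequalities describe a half-open interval of weights of length $2h(\lambda)$, as that theorem requires.

Suppose that $\mu(\beta_\ell)>0$. Either $\pm\lambda_\ell$ are tests in $\pm I$, or the coordinates on $\ell$ vanish on $A_{-I}$, in which case $E|_{Z_{\lambda_\ell}}=0$. Since $h<h_\Omega$ at a wall, the hypothesis of Lemma \ref{max} holds for $(\Pi,\overline H)$ and for $(-\Pi,-\overline H)$, with the point $v-\rho$. Part (2) of that lemma gives \eqref{std}.

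We now check (1), in both cases, at a test $\lambda\notin\pm I$. If $\lambda$ is a zero, then $q(\lambda)=h(\lambda)$, and \eqref{std} applies. If $\lambda=\pm\lambda_\ell$ and $\mu(\beta_\ell)<0$, then $q(\lambda)=h_{-\Pi}(\lambda_\ell)<h(\lambda)$, and \eqref{std} applies again. If $\lambda=\pm\lambda_\ell$ and $\mu(\beta_\ell)>0$, then $E|_{Z_\lambda}=0$.

For (2), the earlier strata contribute nothing, by Lemma \ref{weights}. We are left with the derived $B$-invariants of $R\Gamma(A^\circ_{-\tau},F^\vee\otimes\chi)$. The $\tau$-weights of $F^\vee\otimes\chi$ on $Z_\tau$ are nonnegative. Those of the fibre coordinates of $A^\circ_{-\tau}\to Z_\tau$ are positive. So is that of the coordinate on the unipotent radical of $B$, unless $\tau$ is central. Taking $\tau$-weight zero leaves $\RHom(\gr F,\cO\otimes\chi)$.
\end{proof}

\begin{lemma}\label{ind}
For any $B$-equivariant perfect complex $E$ and any test $\lambda$ with $\lambda_x\ge0$,
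\begin{equation}\label{indest}
\delta_{\Ind E}(\lambda)\le\max\big(d_E(\lambda),d_E(\sigma\lambda)\big).
\end{equation}
Now let $E$ be as in Lemma \ref{Bobj}. Assume that $v_x>0$, or that $v_x=0$ and $k>0$. Put $\Delta=\Ind E$. Then $\gr\Delta$ is $\cO\otimes\chi$ if $\tau_x>0$, and $\Ind\chi$ if $\tau_x=0$. For $G$-equivariant $F$ as in Lemma \ref{Bobj}(2),
\begin{equation}\label{rep}
\RHom(F,\Delta)\cong\RHom(\gr F,\gr\Delta).
\end{equation}
\end{lemma}

\begin{proof}
The fibre of $\Ind E$ at $z\in Z_\lambda$ is the cohomology of a complex on $G/B=\PP^1$. For central $\lambda$ the estimate is immediate, so let $\lambda_x>0$. At the two $\lambda$-fixed points $B$ and $\sigma B$, the complex has weights at most $m_E(\lambda)$ and $m_E(\sigma\lambda)$. The affine coordinate centred at $B$ has weight $-2\lambda_x$.

The sections on that affine chart therefore have weights at most $m_E(\lambda)$, and in weight $m_E(\lambda)$ they agree with $E|_z$. The local cohomology at $\sigma B$ has weights at most $m_E(\sigma\lambda)-2\lambda_x$. This proves \eqref{indest}. It also shows that the counit $\Ind E\to E$ is an isomorphism in the top weight whenever $d_E(\sigma\lambda)<d_E(\lambda)$.

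This last inequality holds for $\lambda=\tau$ if $\tau_x>0$. For $v_x>0$ we use $(\sigma\tau)(v)<\tau(v)$. For $k>0$ we use $\sigma\tau\notin-I$, which holds because $I$ is then entirely upper or entirely lower. Now \eqref{rep} follows from Lemma \ref{Bobj}(2) by adjunction. For $\tau_x=0$ it follows by adjunction on both sides.
\end{proof}

Duality exchanges sinks and sources. So for a source $\tau$ and $\chi+\rho-v$ interior to its edge, we apply case (a) to the sink $(\tau_x,-\tau_y)$ and the point $(v_x,-v_y)$, and dualize. We obtain an object $\nabla$, with $\gr\nabla$ equal to $\cO\otimes\chi$ or $\Ind\chi$ as above, such that
\begin{equation}\label{corep}
\RHom(\nabla,F)\cong\RHom(\gr\nabla,\gr F)\qquad\text{whenever }\delta_F(\tau)\le\tau(v).
\end{equation}

Every mutation below is an instance of the following formal statement or its dual.

\begin{lemma}\label{formal}
Let $\gr\colon\cD\to\mathcal L$ be an exact functor, and let $M_1,\dots,M_t\in\cD$. Suppose that the $\gr M_j$ form an exceptional collection whose span contains $\gr\cD$. Suppose that $\gr$ induces $\RHom(F,M_j)\cong\RHom(\gr F,\gr M_j)$ for all $F\in\cD$. Then the $M_j$ are exceptional, and $\cD=\langle M_1,\dots,M_t,\ker\gr\rangle$.
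\end{lemma}

\begin{proof}
The functor $\gr$ is fully faithful on the span of the $M_j$. Given $F$, choose $M$ in this span with $\gr F\cong\gr M$. This isomorphism lifts to a map $F\to M$, whose cone lies in $\ker\gr$.
\end{proof}

When $\tau$ is a zero, $\mathcal L$ is semisimple. When $\tau$ is a wall, $\mathcal L$ is the derived category of a weighted projective stack. It has a full exceptional collection of line bundles $\cO\otimes\chi$.

\subsection{Admissibility and generation}

\begin{proposition}\label{adm}
There is an exact functor $D([\hW/G])\to\cW_c$ that is the identity on $\cW_c$ and changes no object outside the null cone. The inclusion of $\cW_c$ has a right adjoint.
\end{proposition}

\begin{proof}
For $t\ge0$, define $\cW(t)$ by the inequalities $\delta_F(\lambda)\le t|\lambda_x|+c\lambda_y$ at all tests. The union of the $\cW(t)$ is defined by the two inequalities at $(0,\pm1)$. It is the window of Theorem \ref{HLthm} for the single stratum $A_{(0,1)}$. So $D([\hW/G])$ retracts onto this union.

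Fix $t>0$ and put $v=(t,c)$. We make the inequalities of $\cW(t)$ strict, one pair $\{\tau,\sigma\tau\}$ with $\tau_x>0$ at a time. Those at $(0,\pm1)$ are strict already. We take the zeros first. Then we take the walls of each arc, in order of their distance from its sink.

Let $\tau$ be a zero, and let $\chi$ be a weight of some $\gr F$. By \eqref{hull} on the two adjacent arcs, $\chi+\rho-v$ lies on the edge with normal $\tau$. It is not a vertex, since $c$ is irrational. Thus in every case the objects $\Delta$ or $\nabla$ that we need exist.

By Lemma \ref{Bobj}(1) and \eqref{indest}, they lie in $\cW(t)$. They satisfy its inequalities strictly away from $\tau$ and $\sigma\tau$, because $\lambda(v)<t|\lambda_x|+c\lambda_y$ when $\lambda_x<0$. So Lemma \ref{formal} or its dual applies at each step, with exceptional objects supported on the null cone. Finitely many steps lead from any $\cW(t)$ to $\cW(0)=\cW_c$. Composing the projections gives the required functor.

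Choose a representation $R$ as in Theorem \ref{SVthm}. We may assume that it contains the finitely many irreducible representations that can occur in $F|_0$ for $F\in\cW_c$. We may also assume that its restriction to the finite stabilizer of any stable point contains every irreducible representation. Let $\mathcal H$ be the thick subcategory generated by $R\otimes\cO$. It is strongly generated and right admissible.

By minimal resolutions along the closed orbits, each $F\in\cW_c$ is generated by $R\otimes\cO$ locally on $\hW/\!\!/G$. So the counit for $\mathcal H$ is an isomorphism at $F$, and $\cW_c\subset\mathcal H$. The functor above maps $\mathcal H$ onto $\cW_c$. Hence $\cW_c$ is strongly generated, and Theorem \ref{Rthm} gives the adjoint.
\end{proof}

\begin{proposition}\label{gen}
The restriction functors $\cW_c\to D(\hX_\pm)$ are fully faithful. Their images contain $V\otimes\cO$ for every $c$-small $V$.
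\end{proposition}

\begin{proof}
Full faithfulness follows from Proposition \ref{van}. We prove the second assertion for $\hX_-$. For $\hX_+$, exchange ``upper'' with ``lower'' and take $j\ll0$ below.

Let $V_j$ be $V\otimes\cO$ twisted by $(0,jk)$, or by $(0,2j)$ if $k=0$. Its fibre is still $c$-small. The locus $S_-$ is cut out by semi-invariants of one weight, which we may take sufficiently divisible. By their Koszul complex it suffices to treat $j\gg0$. Then $V_j$ satisfies the inequalities of $\cW_c$ at all lower tests.

By Proposition \ref{adm} there is a triangle
\[
F\to V_j\to E,\qquad F\in\cW_c,\quad \RHom(\cW_c,E)=0.
\]
Outside the null cone, $E$ agrees with an object of $\cW_c$. Localizing on $\hW/\!\!/G$, we see that $E$ is supported on $S_+\cup S_-$. Put $K=E^\vee\otimes F$. We prove two vanishing statements.

First, $E$ satisfies the inequalities at the lower tests. So $R\Gamma_{S_+}(K)^G=0$ by Proposition \ref{van}.

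Second, $R\Gamma(\hW,K^\vee)^G=\RHom(F,E)=0$. The canonical bundle of $\hW$ is equivariantly trivial, so local duality at the origin gives $R\Gamma_{\{0\}}(K)^G=0$. Put
\[
Y=\{z_i=0\text{ whenever }x(\beta_i)\le0\}.
\]
Then $G\cdot Y=S_+\cap S_-$ and $Y\cap\sigma Y=\{0\}$. The weights of $R\Gamma_Y(\cO)$ have $x\ge n$, with equality only if $y\in k/2+k\ZZ$. The constituents of $E|_0$ and $F|_0$ are $c$-small. So the weights of $K|_0$ have $x\ge2-n$, with equality only if $k>0$ and $y\notin k/2+k\ZZ$. Hence $R\Gamma_Y(K)$ contains none of the weights $0,\pm2\rho$. Lemma \ref{deRham} gives $R\Gamma_{S_+\cap S_-}(K)^G=0$.

Together these statements give
\[
\RHom_{\hX_-}(E,F)=R\Gamma_{S_+\setminus S_-}(K)^G=0.
\]
So the triangle splits on $\hX_-$, and $E|_{\hX_-}$ is a summand of a vector bundle. It vanishes on a dense open substack, so it is zero.
\end{proof}

\begin{lemma}\label{small}
The bundles $V\otimes\cO$, with $V$ $c$-small, generate $D(X_+)$ and $D(X_-)$.
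\end{lemma}

\begin{proof}
The bundles attached to all irreducible representations generate. Let $V$ have highest weight $\chi=(x,y)$. Take the Koszul complex on $W$ of the coordinates with $x(\beta_i)<0$, twist it by $\chi$, and induce. The result is supported on the null cone of $SL_2$, so it vanishes on $X_\pm$. The weights of the Koszul complex run from $\chi$ to $\chi+(-n,k/2)$.

By Borel--Weil--Bott, $\Ind(x',y')$ is zero or a shift of the irreducible representation with highest weight $(|x'+1|-1,y')$. If $x+1>n/2$, we have thus expressed $V$ through representations with smaller $x$. If $x+1=n/2$, we have related $(x,y)$ to $(x,y+k/2)$, modulo representations with smaller $x$. One of these two is $c$-small.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{s4}

If $k=0$, Proposition \ref{gen} and Lemma \ref{small} give $D(X_-)\cong\cW_c\cong D(X_+)$, and we are done. From now on let $k>0$.

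\subsection{The embedding}
Let $\pi\colon\hW\to W$ be the projection and $i\colon W\to\hW$ the zero section. For every test, $Z_\lambda$ lies in $W$. So $d$ and $\delta$ make sense for complexes on $W$, and $\pi^*$ and $i^*$ preserve them. Call the non-lateral upper tests \emph{moving}. For $c-k\le b\le c$, define $\cV_b\subset D([W/G])$ by
\[
\delta_F(\lambda)\le b\ \text{ at moving tests},\qquad
\delta_F(\lambda)\le c\lambda_y\ \text{ at all other tests}.
\]

Let $C$ be a perfect complex on $\hW$ supported on $p=0$. Then $\pi_*C$ is perfect, and $i^*C$ is the cone of $p\colon\pi_*C\otimes(0,-k)\to\pi_*C$. The two terms have different top weights. Therefore
\begin{equation}\label{push}
m_{\pi_*C}(\lambda)=
\begin{cases}m_C(\lambda)&\text{if $\lambda$ is upper},\\ m_C(\lambda)-k&\text{if $\lambda$ is lower}.\end{cases}
\end{equation}
At an upper test, the top weight parts of $\pi_*C$ and $C$ agree.

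\begin{proposition}\label{ends}
Restriction gives equivalences $\cV_c\cong D(X_+)$ and $\cV_{c-k}\cong D(X_-)$.
\end{proposition}

\begin{proof}
For $F,E\in\cV_c$, apply Proposition \ref{van} to $\pi^*F$ and $\pi^*E$, and take the part of degree zero in $p$. For $F,E\in\cV_{c-k}$, apply it to $\pi^*F$ and $i_*E$, using \eqref{push}. This proves that both restrictions are fully faithful.

If $V$ is $c$-small, then $V\otimes\cO_{\hX_+}$ lifts to some $C\in\cW_c$. Then $i^*C\in\cV_c$ lifts $V\otimes\cO_{X_+}$.

If $V$ is $(c-k)$-small, then $i_*(V\otimes\cO_{X_-})$ is the cone of $p$ between two $(c-k)$-small bundles. So it lifts to some $C\in\cW_{c-k}$. As $\hX_-$ contains $\{p\neq0\}$, this $C$ is supported on $p=0$. By \eqref{push}, $\pi_*C$ lies in $\cV_{c-k}$, and it lifts $V\otimes\cO_{X_-}$. Lemma \ref{small} completes the proof.
\end{proof}

The inclusion $\cV_{c-k}\subset\cV_c$ defines $\Phi$. It commutes with restriction to $X_+\cap X_-$.

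\subsection{The complement}
The category $\cV_b$ changes at only finitely many rational $b\in(c-k,c)$. Fix such a $b$ and put $v=(0,b)$. It remains to show that the inequalities at the moving tests can be made strict by splitting off exceptional objects on the left, all supported on $S_-$.

We treat the sinks first. Then we treat the walls of each arc, in order of their distance from its sink. Finally we treat all sources together. Let $\cD\subset\cV_b$ be the category reached so far, and let $\tau$ be the next test, with $\tau_x\ge0$. By Lemma \ref{formal}, we need suitable objects $M\in\cD$.

When $\tau$ is a zero, $\chi$ denotes the highest weight of a constituent of $\gr F$, for some $F\in\cD$. The point $\chi+\rho-v$ is never a vertex of $\Omega$, since the vertices have $x\in\pm e+\frac12\ZZ$. If $\tau_x>0$, then \eqref{hull} shows that it does not lie beyond the left end of the edge with normal $\tau$. If $\tau_x=0$, this holds because $\chi$ is dominant. By \eqref{hull} again, it does not lie beyond the right end, unless the next zero clockwise from $\tau$ is $\nu_+$. In that case $\tau$ is a sink.

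\medskip
\noindent\textbf{Case 1: $\tau$ is a wall, or $\tau$ is a sink and $\chi+\rho-v$ is interior to its edge.}
Take $\Delta$ from Lemma \ref{ind}. The interval $I$ consists of upper directions, and its tests are moving. So $\Delta$ is supported on $S_-\subset\{p=0\}$. Put $M=\pi_*\Delta$.

At upper tests $\delta_M\le b$, strictly away from $\tau$ and $\sigma\tau$. At lower tests $\delta_M\le-b-k<-c$, by \eqref{push}. Thus $M\in\cD$. By \eqref{rep} and adjunction, $\RHom(F,M)\cong\RHom(\gr F,\gr M)$ for all $F\in\cD$.

\medskip
\noindent\textbf{Case 2: $\tau$ is the sink next to $\nu_+$, and $\chi+\rho-v$ lies beyond the right end $a$ of its edge.}
Write $\chi+\rho=v+a+u$, where $u=u_x(1,-\tau_x)$ and $u_x>0$. The point $a$ is a vertex of $-\Pi$. Follow the boundary of $-\Pi$ clockwise from $a$ to $(n/2-e,k/2)$, and translate this path by $v+u$. The translated path starts at $\chi+\rho$ and ends at the integral point
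\[
w=\chi+\rho+\sum_{\tau(\beta_i)<0,\ x(\beta_i)>0}\beta_i=(n/2-e,\ b+k/2)+u.
\]

Let $\gamma$ be the support function of this path. Consider $\varphi=g_F+\lambda_x-\gamma$ on the interval running clockwise from $\tau$ to $\nu_-$, whose angle is less than $\pi$. We have $\varphi(\tau)=0$, and $\varphi\geq0$ near $\tau$. The break points of $\gamma$ in this interval are moving tests, at which $\gamma>h+b$. As in Lemma \ref{max}, $\varphi$ is locally convex wherever it is nonnegative. So it remains nonnegative on the whole interval. Since $F\in\cV_b$, we get
\begin{equation}\label{lat}
\nu_\pm(w)-h(\nu_\pm)\le\delta_F(\nu_\pm)<\pm c.
\end{equation}
Thus $n/2-e<w_x<n/2+e$, which forces $w_x=n/2$ and $u_x=e$. Then \eqref{lat} gives $|w_y-c|<k/4$. Since $u_y\le0$, it follows that
\begin{equation}\label{slack}
b+k>c+k/4.
\end{equation}

Apply Lemma \ref{Bobj}(a) with $v$ replaced by $v+u'$, where $u'=(1+\epsilon)u$ and $\epsilon>0$ is small. It gives $E=\cO_{A_{-\tau}}\otimes\chi$. We estimate $d=d_{\pi_*E}$ at each test $\lambda\neq\tau$.
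\begin{itemize}
\item If $\lambda$ is upper and $\lambda_x<\tau_x$, then $d(\lambda)\le b+\lambda(u')<b$.
\item If $\lambda$ is moving and $\lambda_x>\tau_x$, then $\lambda$ is a wall whose weights are negative under $\tau$. So $E|_{Z_\lambda}=0$.
\item If $\lambda=\nu_\pm$, the Koszul complex gives $d(\lambda)=\lambda(w)-h(\lambda)$, and \eqref{lat} applies.
\item If $\lambda$ is lower and $\lambda\ne\nu_-$, then $\lambda(u')\le2s(1+\epsilon)e<k/4$. So $d(\lambda)\le-b-k+\lambda(u')<-c$, by \eqref{push} and \eqref{slack}.
\end{itemize}
By \eqref{indest}, the object $M=\pi_*\Ind E$ lies in $\cD$. It is supported on $S_-$, and \eqref{rep} gives the required isomorphism.

\medskip
\noindent\textbf{Case 3: the sources.}
The inequalities are now strict at all other moving tests. Let $\gr$ be the direct sum of the functors attached to the moving sources $\tau$ with $\tau_x\ge0$. For each $\tau$ and each $\chi$ that occurs, take $\nabla$ from \eqref{corep}. It satisfies $\delta_\nabla(\lambda)\le b\lambda_y$, strictly away from $\pm\tau$ and $\pm\sigma\tau$. It is built from the finitely many bundles given by a Koszul complex. Each of these bundles satisfies the lateral inequalities for the centre $b$ strictly.

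Choose an irrational $b'\in(c-k,b)$ so close to $b$ that these bundles are $b'$-small, and that no value of $\delta$ at a moving test lies in $[b',b)$. By Proposition \ref{gen}, $\nabla|_{\hX_-}$ lifts to some $F_0\in\cW_{b'}$. By Proposition \ref{van}, the isomorphism on $\hX_-$ extends to a map $F_0\to\nabla$. Its cone $C$ is supported on $S_-$, and $\gr C=\gr\nabla$. Put $M=\pi_*C$.

At upper tests $\delta_C\le b$, strictly away from $\tau$ and $\sigma\tau$. At lower tests $\delta_C\le-b'$. So $M\in\cD$ by \eqref{push}.

Let $F\in\cD$. By \eqref{corep}, there is a map $\nabla_F\to\pi^*F$ that induces an isomorphism on $\gr$, where $\nabla_F$ is a sum of shifts of the objects $\nabla$. Its cone $F'$ has $\delta_{F'}<b'$ at all moving tests. Proposition \ref{van} gives $\RHom(F',C)=\RHom_{\hX_-}(F',C)=0$. Therefore
\[
\RHom(F,M)=\RHom(\pi^*F,C)=\RHom(\nabla_F,C)=\RHom(\gr F,\gr M).
\]

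\medskip
Lemma \ref{formal} thus applies at every step, and $\cV_c=\langle M_1,\dots,M_r,\cV_{c-k}\rangle$ with each $M_j$ exceptional and supported on $S_-$. Together with Proposition \ref{ends}, this proves Theorem \ref{thm}.\qed

\section{The Grassmannian Flip}\label{s5}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the rank two analogue of the GIT presentation in \cite{KR,DHKR}. Let $U=\CC^2$ and $G=GL(U)$. Write points of
\[
W=\Hom(U,\CC^N)\oplus(U\otimes\det U)
\]
as $(\alpha,\omega)$. The coordinates have weights $(\pm1,1)$, each $N$ times, and $(\pm1,-3)$. So \eqref{star} holds, and $k=2(N-3)$. The $SL_2$-invariants are generated by the maximal minors of $\alpha$, of weight $2$, and the entries of $\alpha(\omega)$, of weight $-2$. Hence $X_+=\Tot_{Gr(2,N)}U(-1)$.

On $X_-$, the vector $\omega$ determines a line $L\subset U$, which $\alpha$ embeds in $\CC^N$. It also trivializes $L\otimes\det U$, so $U/L\cong L^{-2}$. The pair $(U,\alpha)$ is recovered from the induced map $U/L\to\CC^N/L$ by pullback. Hence $X_-=\Tot_{\PP^{N-1}}Q(-2)$. The intersection $X_+\cap X_-$ is the $\CC^*$-bundle of $L\otimes\det U$ over $Fl(1,2,N)$. So we have recovered \eqref{LXflip} on the open subsets $X_+\subset X_2$ and $X_-\subset X_1$. Comparing the ranks of the Grothendieck groups gives $r=\binom N2-N=N(N-3)/2$.

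Let $O$ be the common complement of the zero sections in $X_2$ and $X_1$. Then $X_2=X_+\cup O$ and $X_1=X_-\cup O$, and both overlaps equal $X_+\cap X_-$. The dg categories of perfect complexes on $X_2$ and $X_1$ are the corresponding fibre products. The functor $\Phi$ is made from restriction functors, so it glues with the identity on $O$ to a fully faithful functor $D(X_1)\to D(X_2)$. Its image consists of the objects whose restriction to $X_+$ lies in $\Phi D(X_-)$. The $E_j$ extend by zero, and this image is their left orthogonal.
\end{proof}

\appendix

\section{Background on Local Cohomology and Windows}

\subsection{Local cohomology}
The first lemma is the weight estimate of Teleman \cite{T}; see also \cite{HL}.

\begin{lemma}\label{weights}
Let $K$ be a $T$-equivariant perfect complex on $\hW$. The $\lambda$-weights of $R\Gamma_{A^\circ_\lambda}(K)$ are at most $m_K(\lambda)-2h(\lambda)$. If this number is negative, $\lambda_x\le0$, and $K$ is $B$-equivariant, then the derived $B$-invariants vanish.
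\end{lemma}

\begin{proof}
Let $\mathcal N$ be the normal bundle of $A^\circ_\lambda$. The local cohomology has a filtration whose pieces are shifts of $R\Gamma(A^\circ_\lambda,K\otimes\det\mathcal N\otimes S^j\mathcal N)$. The weight of $\det\mathcal N$ is $-2h(\lambda)$. The weights of $\mathcal N$, and of the fibre coordinates over $Z_\lambda$, are negative. Finally, derived $B$-invariants are computed from the weight spaces $0$ and $-2\rho$.
\end{proof}

The second lemma uses the relative de Rham complex, as in Van den Bergh's work \cite{VdB}.

\begin{lemma}\label{deRham}
Let $Y\subset\hW$ be closed and $B$-stable, and suppose that $Y_0=Y\cap\sigma Y$ is $G$-stable. Let $K\in D([\hW/G])$. If $R\Gamma_{Y_0}(K)^G=0$, and $R\Gamma_Y(K)$ contains none of the weights $0,\pm2\rho$, then $R\Gamma_{G\cdot Y}(K)^G=0$.
\end{lemma}

\begin{proof}
Let $\varpi\colon\hW\times G/B\to\hW$ be the projection, and put $\widetilde Y=G\times_BY$. By the Bruhat decomposition, the proper map $\widetilde Y\to G\cdot Y$ is bijective outside $Y_0$. So the trace map
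\[
\varpi_*R\underline\Gamma_{\widetilde Y}\big(\cO\xrightarrow{d}\omega_\varpi\big)[2]\longrightarrow R\underline\Gamma_{G\cdot Y}\cO
\]
is a quasi-isomorphism outside $Y_0$. Indeed, under the Riemann--Hilbert correspondence this is the invariance of the dualizing complex under a homeomorphism. The trace map is $\cO_{\hW}$-linear and $G$-equivariant, so we may tensor it with $K$.

It therefore suffices to show that $R\Gamma_{Y\setminus Y_0}(K)\otimes\chi$ has no derived $B$-invariants for $\chi=0$ and $\chi=-2\rho$. For $R\Gamma_Y(K)$ this follows from the hypothesis on weights. For $R\Gamma_{Y_0}(K)$ the invariants are $R\Gamma_{Y_0}(K)^G$, up to a shift.
\end{proof}

\subsection{Windows and representability}

\begin{theorem}[{\cite[Theorem 2.10]{HL}}]\label{HLthm}
Consider Kempf--Ness strata in a smooth quasi-projective $G$-variety, with one-parameter subgroups $\lambda_j$ and fixed loci $Z_j$. Let $\eta_j$ be the $\lambda_j$-weight of the determinant of the conormal bundle of the $j$-th stratum. Choose a half-open interval of length $\eta_j$ for each $j$. The equivariant complexes whose weights on each $Z_j$ lie in the chosen interval form a subcategory that restricts by an equivalence to the equivariant derived category of the complement of the strata.
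\end{theorem}

In Lemma \ref{Bobj} we apply this to $[\hW/B]=[(\hW\times G/B)/G]$. The strata are the $G\times_BA^\circ_\lambda$ given by (P3), with $\lambda_x\le0$, and $\eta=2h(\lambda)$.

\begin{theorem}[{\cite[Theorem 1.5.1]{SV}}]\label{SVthm}
Every finite set of irreducible representations of $G$ is contained in a finite-dimensional representation $R$ for which $(\operatorname{End}R\otimes\CC[\hW])^G$ has finite global dimension.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.16 and Corollary 4.18]{Ro}}]\label{Rthm}
Let $\mathcal T$ be an idempotent complete, strongly generated triangulated category, linear over a commutative noetherian ring. Suppose that $\bigoplus_j\Hom(F,E[j])$ is a finitely generated module for all $F,E$. Then a linear cohomological functor $H$ on $\mathcal T$ is representable whenever $\bigoplus_jH(F[j])$ is finitely generated for all $F$.
\end{theorem}

In Proposition \ref{adm} the ring is $\CC[\hW]^G$.

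\begin{thebibliography}{DHKR}

\bibitem[BFK]{BFK} M. Ballard, D. Favero, L. Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019).

\bibitem[BO]{BO} A. Bondal, D. Orlov, \emph{Derived categories of coherent sheaves}, Proceedings of the ICM, Beijing 2002, Vol. II.

\bibitem[BH]{BH} L. Borisov, Z. Hua, \emph{On the conjecture of King for smooth toric Deligne--Mumford stacks}, Adv. Math. 221 (2009).

\bibitem[BKR]{BKR} T. Bridgeland, A. King, M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).

\bibitem[DS]{DS} A. Dickenstein, B. Sturmfels, \emph{Elimination theory in codimension 2}, J. Symbolic Comput. 34 (2002).

\bibitem[DHKR]{DHKR} W. Donovan, W. Hara, M. Kapustka, M. Rampazzo, \emph{Window categories for a simple 9-fold flop of Grassmannian type}, arXiv:2510.06184.

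\bibitem[EHKR]{EHKR} R. Eager, K. Hori, J. Knapp, M. Romo, \emph{Grade restriction rule for D-brane transport in non-abelian gauged linear sigma models}, arXiv:2611.24250.

\bibitem[HL]{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).

\bibitem[HLK]{HLK} D. Halpern-Leistner, K. Kemboi, \emph{Full exceptional collections of vector bundles on rank-two linear GIT quotients}, arXiv:2202.12876.

\bibitem[HLS]{HLS} D. Halpern-Leistner, S. Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. 33 (2020).

\bibitem[KR]{KR} M. Kapustka, M. Rampazzo, \emph{Torelli problem for Calabi--Yau threefolds with GLSM description}, Commun. Number Theory Phys. 13 (2019).

\bibitem[K1]{K1} Y. Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential Geom. 61 (2002).

\bibitem[K2]{K2} Y. Kawamata, \emph{Derived categories of toric varieties}, Michigan Math. J. 54 (2006).

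\bibitem[LX1]{LX} N. C. Leung, Y. Xie, \emph{DK conjecture for some $K$-inequivalences from Grassmannians}, arXiv:1911.07715.

\bibitem[LX2]{LX2} N. C. Leung, Y. Xie, \emph{On derived categories of generalized Grassmannian flips}, arXiv:2309.11136.

\bibitem[Ra]{Ra} M. Rampazzo, \emph{Fano fibrations and DK conjecture for relative Grassmann flips}, arXiv:2403.10393.

\bibitem[Ro]{Ro} R. Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008).

\bibitem[SV]{SV} \v S. \v Spenko, M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017).

\bibitem[T]{T} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Cohen--Macaulayness of modules of covariants}, Invent. Math. 106 (1991).

\bibitem[ZZ]{ZZ} N. Zhang, S. Zhang, \emph{Counterexamples to the inequality part of the DK conjecture in every dimension at least three}, arXiv:2612.01502.

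\end{thebibliography}

\end{document}
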